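\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{fact}{Fact}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\tH}{\tilde{H}}
\newcommand{\sus}{\subseteq}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}

\begin{document}

\title[Betti numbers of letterplace ideals]
{A short proof of the product formula for Betti numbers of letterplace ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 13D02, 05E40, 05E45, 06A11}

\begin{abstract}
We give a short proof of the theorem of D'Al\`i, Fl{\o}ystad and
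Nematbakhsh which factors the multigraded Betti polynomials of a
letterplace ideal, and of the homotopy equivalence behind it. We show that
the complex of path-free vertex sets of an acyclic directed graph is, up to
homotopy, the suspension of a complex defined by the sets of predecessors
alone. The decomposition as a join, the reduction to antichains, and the
bound on the number of vertices are then read off from this one statement.
\end{abstract}

\maketitle

\section*{Introduction}

Letterplace ideals of posets go back to \cite{EHM} and \cite{FGH}. Their
multigraded Betti numbers were determined by D'Al\`i, Fl{\o}ystad and
Nematbakhsh \cite{DFN}, whose main theorem expresses them by a product
formula in the cohomology of small simplicial complexes. In the present
note we:
\begin{itemize}
\item Describe as a suspension the complex of path-free vertex sets of an
acyclic directed graph, Section \ref{sec:top},
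\item Deduce from this the product formula and the underlying homotopy
equivalence, for every finite poset and over every field,
Section \ref{sec:betti}.
\end{itemize}

For a finite poset $P$, the letterplace ideal $L(n,P)$ has one generator
$x_{1,p_1}\cdots x_{n,p_n}$ for each multichain $p_1\leq\cdots\leq p_n$.
A squarefree multidegree $R\sus[n]\times P$ amounts to a sequence
$R_1,\ldots,R_n$ of subsets of $P$. The order of $P$ defines a bipartite
graph between the maximal elements of $R_i$ and the minimal elements of
$R_{i+1}$, and we let $X_i(R)$ be its independence complex. The theorem
\cite[Prop.~3.9 and Thm.~3.10]{DFN} says that for nonempty $R$ the
Stanley-Reisner complex of $L(n,P)$, restricted to $R$, is homotopy
equivalent to $X_1(R)*\cdots*X_{n-1}(R)$, and that
\[
\sum_{j\geq 0}\beta_{j,R}(L(n,P))\,t^{|R|-j}
 = t^n\prod_{i=1}^{n-1}\tH(X_i(R),t).
\]
Here $\tH(X,t)$ records the dimensions of the reduced cohomology groups
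of $X$.

\medskip
The proof in \cite{DFN} transforms the join into the restricted complex by
identifying one pair of vertices at a time. It needs a criterion for such an
identification to preserve the homotopy type, a sequence of intermediate
complexes with a case analysis verifying the criterion for each, and an
induction on $n$. A second argument, of a different kind, shows that each
$X_i(R)$ is a suspension up to homotopy. The only other proof known to us,
Nematbakhsh's extension to graded posets \cite[Sec.~5]{Ne}, also proceeds
by successive identifications.

\medskip
Our observation is that the second argument can do all the work. It applies
to paths of any length, and it shows that the restricted complex and the
join are homotopy equivalent to the suspension of \emph{the same} simplicial
complex. The identification criterion, the intermediate complexes and the
induction on $n$ are then not needed. We quote only Hochster's formula and
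two textbook facts on unions and joins, all three of which are also used in
\cite{DFN}.

\medskip
The suspension theorem for bipartite graphs is due to Nagel and Reiner
\cite{NR}, see also Jonsson \cite{Jo}. The idea of proving it by covering the
complex with a simplex and a contractible union of cones is found in Dalili
and Kummini \cite[Sec.~4]{DK}, in Barmak \cite[Sec.~3]{Ba}, and in
\cite[Prop.~2.4]{DFN}, and we take it from there. What we add is that this
covering works in any acyclic directed graph when the cones are taken in the
right order, and that this yields the join. We also mention that Grinberg,
Katth\"an and Lewis \cite{GKL} study the related complex of path-free sets of
\emph{edges} of a directed graph.

\medskip
The note has four sections. Section \ref{sec:pre} fixes the notation and
states the two topological facts. Section \ref{sec:top} proves the suspension
theorem and derives the join. Section \ref{sec:betti} applies this to
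letterplace ideals and completes the proof. Section \ref{sec:more} is a
supplement. It treats ideals of maximal chains of posets which need not be
graded, and the more general join theorem \cite[Thm.~2.6]{DFN}.

\section{Letterplace ideals and simplicial complexes}
\label{sec:pre}

We fix a field $\kk$, a finite poset $P$ and an integer $n\geq 2$, and write
$[n]=\{1,\ldots,n\}$. The \emph{letterplace ideal} is
\[
L(n,P)=(\,x_{1,p_1}x_{2,p_2}\cdots x_{n,p_n}\mid
 p_1\leq p_2\leq\cdots\leq p_n\,)
\]
in the polynomial ring over $\kk$ with variables $x_{i,p}$ indexed by
$[n]\times P$. Its Stanley-Reisner complex is denoted $\Delta(n,P)$. For
$R\sus[n]\times P$ we put $R_i=\{p\in P\mid (i,p)\in R\}$. For $A\sus P$ we
write $\max A$ and $\min A$ for the sets of maximal and of minimal elements
of $A$.

\medskip
All simplicial complexes are finite and contain the empty face. The
restriction $X_{|R}$ consists of the faces of $X$ contained in $R$. We call
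$X$ a \emph{cone with apex} $v$ if $F\cup\{v\}\in X$ for all $F\in X$. A cone
is contractible. The \emph{independence complex} of a graph consists of the
vertex sets which contain no edge. We write $\simeq$ for homotopy
equivalence, $\Sigma$ for suspension, and
\[
\tH(X,t)=\sum_{j\geq -1}\dim_\kk\tH^j(X,\kk)\,t^j .
\]
The complex $\{\emptyset\}$ has $\tH(\{\emptyset\},t)=t^{-1}$, and its
suspension consists of two points.

\begin{fact}\label{fact:union}
If $X'$ and $X''$ are contractible subcomplexes of a simplicial complex, then
$X'\cup X''\simeq\Sigma(X'\cap X'')$, see \cite[Lemma~10.4]{Bj} or
\cite[Lemma~3.3]{Ba}. In particular the union is contractible if the
intersection is.
\end{fact}

The \emph{join} $X*Y$ is formed on disjoint copies of the two vertex sets,
and has the faces $F\cup F'$ with $F\in X$ and $F'\in Y$.

\begin{fact}\label{fact:join}
The homotopy type of $X*Y$ depends only on those of $X$ and $Y$, and
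\[
t\tH(X*Y,t)=t\tH(X,t)\cdot t\tH(Y,t).
\]
The identity is the K\"unneth formula: when faces are graded by cardinality,
the augmented chain complex of a join is the tensor product of those of its
factors. In particular $\tH(\Sigma X,t)=t\tH(X,t)$.
\end{fact}

\section{Topological results}
\label{sec:top}

We first give a criterion for a union of cones to be contractible. We use it
to prove the suspension theorem, and we obtain the join by applying that
theorem to two different graphs.

\subsection{Unions of cones}

Let $Z_1,\ldots,Z_m$, with $m\geq 1$, be subcomplexes of a simplicial
complex, and let $v_1,\ldots,v_m$ be vertices.

\begin{lemma}\label{lem:cones}
If $Z_i\cap Z_j$ is a cone with apex $v_j$ whenever $i\leq j$, then
$Z_1\cup\cdots\cup Z_m$ is contractible.
\end{lemma}

\begin{proof}
Taking $i=j$ shows that each $Z_j$ is a cone. For $j\geq 2$ the complex
$(Z_1\cup\cdots\cup Z_{j-1})\cap Z_j$ is a union of cones with apex $v_j$,
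hence a cone. By Fact \ref{fact:union} and induction on $j$, each
$Z_1\cup\cdots\cup Z_j$ is contractible.
\end{proof}

\subsection{Simplicial complexes from acyclic directed graphs}

Let $G$ be a directed graph on a finite set $V$, without loops or directed
cycles, together with two subsets $S,T\sus V$. A \emph{route} is a directed
path, possibly a single vertex, which starts in $S$ and ends in $T$. We call
$u$ a \emph{predecessor} of $v$ if $u\to v$ is an edge. Put
\begin{align*}
X(G)&=\{F\sus V\mid \text{no route has all its vertices in } F\},\\
W(G)&=\{F\sus V\setminus T\mid \text{some } v\in V\setminus S
 \text{ has no predecessor in } F\}.
\end{align*}
In the second line $v$ is not required to lie in $F$. Note that paths do not
enter the definition of $W(G)$.

\begin{theorem}\label{thm:susp}
If $S\neq V$ and $T\neq V$, then $X(G)\simeq\Sigma W(G)$.
\end{theorem}

\begin{proof}
Since $G$ is acyclic, we can list $V\setminus S$ as $v_1,\ldots,v_m$ so that
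$v_j$ is not a predecessor of $v_i$ when $i\leq j$. Let $Z_j$ be the
subcomplex of those faces of $X(G)$ which contain no predecessor of $v_j$,
and let $Z=Z_1\cup\cdots\cup Z_m$.

Let $i\leq j$ and $F\in Z_i\cap Z_j$. By the choice of the order,
$F\cup\{v_j\}$ contains no predecessor of $v_i$ or of $v_j$. Nor does it
contain a route: this route would pass through $v_j$, and as $v_j\notin S$ it
would also pass through a predecessor of $v_j$. So $Z_i\cap Z_j$ is a cone
with apex $v_j$, and $Z$ is contractible by Lemma \ref{lem:cones}.

Let $D$ be the simplex on the nonempty set $V\setminus T$. It is a
contractible subcomplex of $X(G)$, and $D\cap Z=W(G)$. By Fact
\ref{fact:union} it remains to show that $X(G)=D\cup Z$. So let $F$ be a face
of $X(G)$ which is not in $Z$. Then every vertex outside $S$ has a
predecessor in $F$. From any vertex of $F$ we can therefore walk backwards
inside $F$ until we reach $S$, which must happen since $G$ is finite and
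acyclic. As $F$ contains no route, it contains no vertex of $T$. Thus
$F\in D$.
\end{proof}

\begin{remark}\label{rem:bip}
Suppose $V$ is the disjoint union of $S$ and $T$, and all edges go from $S$
to $T$. Then the routes are the edges, so $X(G)$ is the independence complex
of $G$. This is the known bipartite case of the theorem, and here $Z$ is the
star cluster of $T$ in the sense of \cite{Ba}.
\end{remark}

\subsection{Layered graphs and joins}

Now let $V=A_1\sqcup\cdots\sqcup A_n$ be nonempty, and suppose every edge of
$G$ goes from some $A_i$ to $A_{i+1}$. Take $S=A_1$ and $T=A_n$. Let $X_i$ be
the independence complex of the subgraph induced on $A_i\cup A_{i+1}$. The
following is \cite[Cor.~2.7]{DFN}.

\begin{corollary}\label{cor:join}
$X(G)\simeq X_1*\cdots*X_{n-1}$.
\end{corollary}

\begin{proof}
Suppose first that all $A_i$ are nonempty. Let $G'$ be the bipartite graph
with parts $S'=V\setminus T$ and $T'=\{v'\mid v\in V\setminus S\}$, where the
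$v'$ are new vertices, and with an edge $u\to v'$ for each edge $u\to v$ of
$G$. It is the disjoint union of copies of the $n-1$ subgraphs above, so
$X(G')=X_1*\cdots*X_{n-1}$. Both $W(G)$ and $W(G')$ consist of subsets of
$V\setminus T$, and $v'$ has the same predecessors as $v$. Hence
$W(G)=W(G')$, and Theorem \ref{thm:susp} gives
\[
X(G)\simeq\Sigma W(G)=\Sigma W(G')\simeq X(G').
\]

If some layer is empty, there are no routes and $X(G)$ is the simplex on $V$.
Also, for some $i$ exactly one of $A_i$ and $A_{i+1}$ is empty. Then $X_i$ is
a cone, and so is the join. Both sides are thus contractible.
\end{proof}

\section{Betti numbers of letterplace ideals}
\label{sec:betti}

We now return to the poset $P$. After recalling Hochster's formula we treat a
pair of subsets of $P$, which is the case of $L(2,P)$, and then prove the
product formula for $L(n,P)$.

\subsection{Hochster's formula}

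Let $X$ be a simplicial complex on $V$ with Stanley-Reisner ideal $I_X$. The
multigraded Betti numbers of $I_X$ vanish outside the nonzero squarefree
multidegrees, which we identify with the nonempty subsets $R\sus V$. For the
following see \cite[Cor.~5.12]{MS}.

\begin{theorem}[Hochster]\label{thm:hochster}
For $j\geq 0$ one has
$\beta_{j,R}(I_X)=\dim_\kk\tH^{|R|-j-2}(X_{|R},\kk)$.
\end{theorem}

For nonempty $R\sus[n]\times P$ define the \emph{Betti polynomial}
\[
\beta(R,t)=\sum_{j\geq 0}\beta_{j,R}(L(n,P))\,t^{|R|-j}.
\]
A complex on the nonempty set $R$ has no reduced cohomology in degrees above
$|R|-2$. So Hochster's formula reads
\begin{equation}\label{eq:hochster}
\beta(R,t)=t^2\,\tH(\Delta(n,P)_{|R},t).
\end{equation}

\subsection{Pairs of subsets of $P$}

For $A,B\sus P$ consider the bipartite graph on the disjoint union of $A$ and
$B$, with an edge from $a\in A$ to $b\in B$ when $a\leq b$. An element of
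$A\cap B$ thus gives two vertices. Let $X(A,B)$ be the independence complex
of this graph. When $A$ and $B$ are nonempty, put
\begin{align*}
Y(A,B)&=\{F\sus A\mid \text{some } b\in B \text{ has } a\not\leq b
 \text{ for all } a\in F\},\\
Y'(A,B)&=\{F\sus B\mid \text{some } a\in A \text{ has } a\not\leq b
 \text{ for all } b\in F\}.
\end{align*}
Apply Theorem \ref{thm:susp} to this graph with $(S,T)=(A,B)$, and to the
reversed graph with $(S,T)=(B,A)$. This gives
\begin{equation}\label{eq:twosides}
\Sigma Y(A,B)\simeq X(A,B)\simeq\Sigma Y'(A,B).
\end{equation}

The next reduction is made in \cite[Thm.~3.2]{DFN}, and is an instance of
Engstr\"om's fold lemma \cite[Lemma~3.2]{En}. We get it directly from
\eqref{eq:twosides}.

\begin{proposition}\label{pro:antichains}
For all $A,B\sus P$ one has $X(A,B)\simeq X(\max A,\min B)$.
\end{proposition}

\begin{proof}
If $A$ or $B$ is empty, the two sides are both nonempty simplices or both
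$\{\emptyset\}$. Assume neither is empty. In the definition of $Y(A,B)$ we
may replace $b$ by any smaller element of $B$. So $Y(A,B)=Y(A,\min B)$, and
$X(A,B)\simeq X(A,\min B)$ by \eqref{eq:twosides}. In the same way
$Y'(A,\min B)=Y'(\max A,\min B)$, and so
$X(A,\min B)\simeq X(\max A,\min B)$.
\end{proof}

\subsection{The product formula for $L(n,P)$}

For $R\sus[n]\times P$ and $i=1,\ldots,n-1$ put
\[
X_i(R)=X(\max R_i,\min R_{i+1}).
\]
We can now prove the main theorem, \cite[Prop.~3.9 and Thm.~3.10]{DFN}.

\begin{theorem}[D'Al\`i, Fl{\o}ystad, Nematbakhsh]\label{thm:main}
For every nonempty subset $R$ of $[n]\times P$,
\[
\Delta(n,P)_{|R}\simeq X_1(R)*\cdots*X_{n-1}(R)
\]
and
\[
\beta(R,t)=t^n\prod_{i=1}^{n-1}\tH(X_i(R),t).
\]
\end{theorem}

\begin{proof}
Let $G$ be the layered graph on $R$ with layers $A_i=\{i\}\times R_i$ and an
edge $(i,p)\to(i+1,q)$ when $p\leq q$. Its routes correspond to the
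generators of $L(n,P)$ supported in $R$, so $X(G)=\Delta(n,P)_{|R}$. By
Corollary \ref{cor:join} this is homotopy equivalent to the join of the
complexes $X(R_i,R_{i+1})$. By Proposition \ref{pro:antichains} and Fact
\ref{fact:join} we may replace these by the $X_i(R)$. Finally
\eqref{eq:hochster} and Fact \ref{fact:join} give
\[
\beta(R,t)=t\cdot t\tH(\Delta(n,P)_{|R},t)
 =t\prod_{i=1}^{n-1}t\tH(X_i(R),t). \qedhere
\]
\end{proof}

For $n=1$ the theorem holds trivially, since $\Delta(1,P)=\{\emptyset\}$ is
the empty join. We also recover the form of the theorem best suited for
computation, which for $n=2$ is \cite[Thm.~3.2 and Cor.~3.3]{DFN}.

\begin{corollary}\label{cor:chains}
If some $R_i$ is empty then $\beta(R,t)=0$. Otherwise
\[
\beta(R,t)=t^{2n-1}\prod_{i=1}^{n-1}\tH\bigl(Y(\max R_i,\min R_{i+1}),t\bigr),
\]
and in any factor $Y$ may be replaced by $Y'$. If $P$ is covered by $c$
chains, each of these complexes has at most $c$ vertices.
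\end{corollary}

\begin{proof}
In the first case $\Delta(n,P)_{|R}$ is the simplex on $R$. In the second,
insert \eqref{eq:twosides} in Theorem \ref{thm:main}. The vertices of each
complex lie in an antichain of $P$, and an antichain meets each chain at most
once.
\end{proof}

\begin{example}
Let $P=\{a,b,c\}$ with relations $a<b$ and $a<c$, let $n=3$, and take
$R_1=\{a\}$, $R_2=\{a,b,c\}$, $R_3=\{b,c\}$. Write $p_i$ for $(i,p)$. In both
of the graphs $G$ and $G'$ of Corollary \ref{cor:join}, the sets of
predecessors which define $W$ are $\{a_1\}$, $\{a_2,b_2\}$ and $\{a_2,c_2\}$.
So $W(G)=W(G')$ has the facets
\[
\{a_2,b_2,c_2\},\qquad \{a_1,c_2\},\qquad \{a_1,b_2\},
\]
and is homotopy equivalent to a circle. Hence $\Delta(3,P)_{|R}$ is homotopy
equivalent to a $2$-sphere. On the other side $X_1(R)$ consists of two points
and $X_2(R)$ is a $4$-cycle, so their join is the boundary of an octahedron.
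We get $\beta(R,t)=t^4$, that is $\beta_{2,R}=1$.
\end{example}

\section{Flag ideals and more general joins}
\label{sec:more}

We record two further applications of Section \ref{sec:top}. Neither is
needed for Theorem \ref{thm:main}.

\subsection{Flag ideals of arbitrary posets}

The \emph{flag ideal} $\mathcal F(Q)$ of a nonempty finite poset $Q$ is
generated by the squarefree monomials of the maximal chains of $Q$. Its
multigraded Betti numbers are studied in \cite[Sec.~5]{Ne} for graded $Q$.
Theorem \ref{thm:susp} needs no grading.

Let $R\sus Q$ be contained in neither $\min Q$ nor $\max Q$. Let $W(R)$
consist of the sets $F\sus R\setminus\max Q$ such that some
$q\in R\setminus\min Q$ covers, in $Q$, no element of $F$.

\begin{proposition}
For $j\geq 0$ one has
\[
\beta_{j,R}(\mathcal F(Q))=\dim_\kk\tH^{|R|-j-3}(W(R),\kk).
\]
\end{proposition}

\begin{proof}
Direct the Hasse diagram of $Q$ upwards and let $G$ be the subgraph induced
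on $R$, with $S=R\cap\min Q$ and $T=R\cap\max Q$. The routes are the maximal
chains of $Q$ contained in $R$, and $W(G)=W(R)$. Now apply Theorems
\ref{thm:susp} and \ref{thm:hochster}.
\end{proof}

\subsection{The general join theorem}

In \cite{DFN} Corollary \ref{cor:join} is derived from a statement about more
general complexes, \cite[Thm.~2.6]{DFN}. We show that this too follows from
Lemma \ref{lem:cones}.

Let $A,B,C$ be disjoint finite sets, with subsets denoted $\bfa,\bfb,\bfc$.
Let $K$ be a complex on $A\cup B$ and $M$ a complex on $B\cup C$, and assume
that each minimal nonface of $K$ or of $M$ has at most one element in $B$.
Thus $\bfa\cup\bfb\in K$ as soon as $\bfa\in K$ and $\bfa\cup\{b\}\in K$ for
all $b\in\bfb$, and likewise for $M$. Let $X$ consist of the sets
$\bfa\cup\bfb\cup\bfc$ such that $\bfa\in K$, $\bfc\in M$, and each
$b\in\bfb$ has $\bfa\cup\{b\}\in K$ or $\{b\}\cup\bfc\in M$. Let $J=K*M$,
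where in the factor $K$ each $b\in B$ is renamed $b'$.

\begin{proposition}
$X\simeq J$.
\end{proposition}

\begin{proof}
The complex $D=K_{|A}*M$ is a subcomplex of both $X$ and $J$. Let
$b_1,\ldots,b_m$ be the elements $b\in B$ with $\{b\}\in K$. If $m=0$ then
$X=D=J$, so assume $m\geq 1$. Let $Z_j\sus X$ and $Z'_j\sus J$ be the
subcomplexes of those faces $F$ for which $(F\cap A)\cup\{b_j\}\in K$. Adding
$b_j$ to a face of $Z_j$ gives a face of $X$. By the assumption on $K$,
adding $b'_j$ to a face of $Z'_j$ gives a face of $J$. Neither operation
changes $F\cap A$. So by Lemma \ref{lem:cones} the unions $Z=\bigcup_j Z_j$
and $Z'=\bigcup_j Z'_j$ are contractible.

A face $\bfa\cup\bfb\cup\bfc$ of $X$ outside $Z$ has $\{b\}\cup\bfc\in M$ for
all $b\in\bfb$, so it lies in $D$ by the assumption on $M$. A face of $J$
outside $Z'$ contains no vertex $b'$, so it also lies in $D$. Hence
$X=D\cup Z$ and $J=D\cup Z'$, and by definition $D\cap Z=D\cap Z'$. The
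quotient spaces $X/Z$ and $J/Z'$ are therefore homeomorphic. Collapsing a
contractible subcomplex to a point is a homotopy equivalence
\cite[Prop.~0.17]{Hat}, so $X\simeq X/Z\cong J/Z'\simeq J$.
\end{proof}

\end{document}
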